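\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}

\title[Critical temperatures of the Lee--Yang foliation]{Critical temperatures of the Lee--Yang foliation of the diamond hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

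\begin{document}

\begin{abstract}
The Lee--Yang zeros of the Ising model on the diamond hierarchical lattice are distributed along the central foliation of a renormalization map of a cylinder. Each leaf starts in the low temperature basin and may end in the high temperature one. Bleher, Lyubich, and Roeder asked whether every leaf has a unique critical temperature. We show that the answer is negative. Among the leaves which leave the low temperature basin, we characterize those for which uniqueness holds. The others carry a whole interval of critical temperatures. They include explicit periodic leaves, and they prevail both in Hausdorff dimension and in Baire category.

We also answer a question of the same authors about the renormalization map of the complex projective plane: its critical fixed point belongs to the support of the measure of maximal entropy.
\end{abstract}

\maketitle

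\section{Introduction}

A basic problem in statistical mechanics is to understand how the zeros of partition functions are distributed in the thermodynamic limit. For a ferromagnetic Ising model, the zeros in the field variable lie on the unit circle \cite{LeeYan:52}. Their limit distribution and its dependence on the temperature are rarely accessible. Hierarchical lattices are an exception, since for them the Migdal--Kadanoff renormalization equations are exact \cite{BerOst:79}, and the problem becomes one about the iteration of a rational map. For zero field this map is one-dimensional and was studied in \cite{DerDeSItz:83,BleLyu:91}.

For the diamond hierarchical lattice, the two-dimensional theory is due to Bleher, Lyubich, and Roeder \cite{BleLyuRoe:17,BleLyuRoe:20}. The renormalization map acts on a cylinder whose coordinates are the argument of the field variable and the temperature. They prove that this map is partially hyperbolic, and that the Lee--Yang distributions form a transverse measure of its central foliation. The leaves run from the bottom of the cylinder (zero temperature) to its top (infinite temperature). The basin of the bottom is open and dense. The basin of the top is a union of terminal arcs of leaves, called \emph{hairs}, and has positive area. Together the two basins have full area.

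The heights at which a leaf passes from the first basin to the second are its \emph{critical temperatures}. On the zero field leaf there is only one, the Curie temperature. The list of open problems in \cite{BleLyuRoe:17} asks whether the critical temperature is unique on every leaf. This is what the analogy with Kan's intermingled basins \cite{Kan:94} suggests: for cylinder maps with negative Schwarzian derivative, a single point separates the two basins on almost every fiber \cite{BonMil:08}. The area statement above does not decide the question, since exceptional leaves may fill a null set.

We prove that a leaf which is not contained in the basin of the bottom behaves in one of two ways. Either it has a hair and exactly one critical temperature, or all its temperatures above some level are critical. In the second case we call the critical arc a \emph{spine}. The word is borrowed from the porcupine-like horseshoes of \cite{DiaGel:12}, where trivial and nontrivial central fibers also coexist (compare also \cite{Kud:10}). Which case occurs is determined by the base four expansion of the angle that labels the leaf, see Theorem~\ref{the:criterion}. Spines exist, and in two respects they are more abundant than hairs, see Theorem~\ref{the:spines}.

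The mechanism is as follows. Near the top, the renormalization map contracts the leaves very strongly, except close to its two points of indeterminacy. An orbit passing close enough to one of these points is thrown back into the cylinder. This passage restores the height of the orbit, but it expands the leaf only by a bounded factor. Hence an orbit which repeats such excursions can converge to neither boundary circle, and neither can the points above it. On the other hand, we show that the leaves are uniformly expanded along orbits which eventually avoid such passages and stay outside both basins. This gives uniqueness on the leaves with hairs.

The renormalization map is the real form of a rational map of $\bC\mathbb P^2$, which has a unique measure of maximal entropy. In \cite[Appendix C]{BleLyuRoe:20} it is asked whether the support of this measure contains the critical fixed point. We show that it does, and that it also contains the endpoints of all hairs, see Theorem~\ref{the:support}. We do not give a full description of this support, and we do not compute the Hausdorff dimension of the complement of the two basins.

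Section~\ref{sec:setting} contains the setting and the precise results. In Section~\ref{sec:derivative} we compute the derivative along the leaves. Hairs are studied in Section~\ref{sec:hairs}, spines in Section~\ref{sec:spines}, and the measure of maximal entropy in Section~\ref{sec:mme}. Appendix~\ref{app:periodic} treats the explicit periodic spines.

\section{Setting and statement of results}\label{sec:setting}

Let $\bT\eqdef\bR/2\pi\bZ$ and $\cC\eqdef\bT\times[0,1)$. In the field variable $z=e^{i\phi}$ and the temperature variable $t$, the renormalization map is $\cR\colon\cC\to\cC$, $\cR(\phi,t)=(\phi',t')$, where
\begin{equation}\label{eq:defR}
 \phi'=2\arg\big(e^{2i\phi}+t^2\big),\qquad
 t'=\frac{4t^2\cos^2\phi}{(1-t^2)^2+4t^2\cos^2\phi}.
\end{equation}
On the \emph{bottom} $\cB\eqdef\bT\times\{0\}$ it multiplies angles by four. It extends continuously to the \emph{top} $\cT\eqdef\bT\times\{1\}$, where it doubles angles, except at the points $(\pm\pi/2,1)$.

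Given $P\in\cC$, we write $P_n\eqdef\cR^n(P)$ and consider the basins
\[
 W^s(\cB)\eqdef\{P\in\cC\colon t(P_n)\to0\},\qquad
 W^s(\cT)\eqdef\{P\in\cC\colon t(P_n)\to1\}.
\]
Note that $t'\le4t^2/(1+t^2)^2$, with equality for $\phi=0$. This function of $t$ has a unique fixed point $t_c\approx0.2956$ in $(0,1)$. Hence $W^s(\cB)$ contains $\{t<t_c\}$ and is open.

We use the following results of \cite{BleLyuRoe:17}.
\begin{enumerate}
\item[(F1)] There is a homeomorphism $(\theta,t)\mapsto(g_t(\theta),t)$ of $\cC$, with $g_0={\rm id}$, such that the \emph{leaves} $\gamma_\theta\eqdef\{(g_t(\theta),t)\colon t\in[0,1)\}$ are $C^1$ graphs over $t$ and $\cR(\gamma_\theta)\subset\gamma_{4\theta}$. The vertical segments over the multiples of $\pi/2$ are leaves.
\item[(F2)] Along every leaf it holds $\lvert d\phi\rvert\le\lvert dt\rvert/\sqrt{1-t^2}$.
\item[(F3)] There is an invariant cone field whose vectors are expanded exponentially by the iterates of $\cR$.
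\end{enumerate}
Property (F2) expresses the invariance of the algebraic cone field of \cite{BleLyuRoe:17}, and a direct proof is given in Remark~\ref{rem:cone}. Property (F3) is only used in Appendix~\ref{app:periodic}.

We write $\Theta(P)=\theta$ if $P\in\gamma_\theta$, and $\theta_n\eqdef4^n\theta\in\bT$. Let
\[\begin{split}
 t^-(\theta)&\eqdef\sup\{t\colon(g_t(\theta),t)\in W^s(\cB)\},\\
 t^+(\theta)&\eqdef\inf\{t\colon(g_t(\theta),t)\in W^s(\cT)\},
\end{split}\]
with $\inf\emptyset=1$. Since $\cR$ preserves the order on the leaves (Corollary~\ref{cor:derivative}), the points of $\gamma_\theta$ in $W^s(\cB)$ are exactly those with $t<t^-(\theta)$. The points with $t>t^+(\theta)$ are in $W^s(\cT)$. The numbers in $[t^-(\theta),t^+(\theta)]$ are the \emph{critical temperatures} of $\gamma_\theta$. We call the leaf \emph{cold} if $t^-(\theta)=1$. Consider the set of angles
\[
 A\eqdef\Big[-\frac\pi4,\frac\pi4\Big]\cup\Big[\frac{3\pi}4,\frac{5\pi}4\Big].
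\]

\begin{theorem}\label{the:criterion}
Assume that the leaf $\gamma_\theta$ is not cold.
\begin{enumerate}
\item If $\dist(4^n\theta,A)\to0$, then $t^+(\theta)=t^-(\theta)$. The point of $\gamma_\theta$ at this height belongs to neither basin.
\item Otherwise $t^+(\theta)=1$, and no point of $\gamma_\theta$ with $t\ge t^-(\theta)$ belongs to a basin.
\end{enumerate}
\end{theorem}

\begin{definition}[Hairs and spines]
In case (1), the arc $\gamma_\theta\cap W^s(\cT)$ is a \emph{hair}, and the point at height $t^-(\theta)$ is its \emph{endpoint}. In case (2), the arc $\gamma_\theta\setminus W^s(\cB)$ is a \emph{spine}. We denote by $H$ and $S$ the sets of angles whose leaves have a hair and a spine, respectively.
\end{definition}

In particular, no hair contains its endpoint. The critical temperature of $\gamma_\theta$ fails to be unique exactly when $\theta\in S$. The next result shows that this does happen.

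\begin{theorem}\label{the:spines}
The following holds.
\begin{enumerate}
\item For every $k\ge3$, the angle $\vartheta_k\eqdef4^{k-1}\pi/(4^k-1)$ has period $k$ and belongs to $S$. Every $t\in[2/\sqrt5,1)$ is a critical temperature of its leaf. For $k\ge8$, the corresponding arc lies in the stable manifold of a periodic saddle.
\item The Hausdorff dimensions satisfy $\frac12=\dim_{\rm H}H<\dim_{\rm H}S<1$.
\item The union of the spines is residual in $\cC\setminus W^s(\cB)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Area vs. category]
By \cite{BleLyuRoe:17}, the set $\cC\setminus W^s(\cB)$ has positive area and almost all of its points lie on hairs. Item (3) says that the hairs are nevertheless meager in this set.
\end{remark}

We now turn to the complex setting. In suitable affine coordinates, the renormalization map of $\bC\mathbb P^2$ is
\begin{equation}\label{eq:complexR}
 R(u,w)\eqdef\bigg(\Big(\frac{u^2+1}{u+w}\Big)^2,\Big(\frac{w^2+1}{u+w}\Big)^2\bigg).
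\end{equation}
The embedding $\iota(\phi,t)\eqdef(e^{i\phi}/t,e^{-i\phi}/t)$ satisfies $\iota\circ\cR=R\circ\iota$ wherever $t\cos\phi\ne0$. The line $L\eqdef\{u=w\}$ corresponds to zero field. It is invariant and contains the \emph{critical fixed point} $b_c\eqdef\iota(0,t_c)$. The Julia set of $R|_L$ is the support of the limit distribution of the Fisher zeros \cite{BleLyu:91}.

The map $R$ has algebraic degree $4$ and topological degree $8$. Hence, by \cite{Gue:05}, it has a unique measure of maximal entropy $\nu$. This measure satisfies $R^\ast\nu=8\nu$ and gives no mass to algebraic curves.

\begin{theorem}\label{the:support}
The support of $\nu$ contains $b_c$. It also contains the Julia set of $R|_L$ and the image under $\iota$ of the endpoint of every hair.
\end{theorem}

\section{Depth, tongues, and the central derivative}\label{sec:derivative}

For $P=(\phi,t)$ with $t>0$, let $u=x+iy\eqdef e^{i\phi}/t$ and
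\[
 \rho\eqdef\lvert u\rvert^2-1=\frac1{t^2}-1,\qquad
 \lambda\eqdef\frac{\rho}{2x^2}=\frac{1-t^2}{2\cos^2\phi}\in(0,\infty].
\]
We call $\rho$ the \emph{depth} of $P$. On the bottom we let $\rho=\infty$ and define $\lambda$ by the last formula. Primes will refer to $\cR(P)$ and double primes to $\cR^2(P)$.

The leaves $\gamma_{\pm\pi/2}$, where $x=0$, are collapsed to the point $(0,0)$. Elsewhere, replacing $u$ by $-u$ changes none of $\rho$, $\lambda$, and $\cR(P)$. So in computations we assume $x>0$. By \eqref{eq:defR},
\[
 u'=v^2,\quad\text{where}\quad v=X+iy\eqdef\frac{u^2+1}{2x}.
\]
Letting $s\eqdef\rho/(2x)=\lambda x$, one has
\begin{equation}\label{eq:basic}
 X=x-s=\frac{1-\lambda}{\lambda}\,s,\qquad
 \lvert v\rvert^2=1+s^2=\frac1{t'},\qquad
 s^2=\frac{\lambda\rho}2,
\end{equation}
and therefore
\begin{equation}\label{eq:step}
 \rho'=s^2(s^2+2)=\lambda\rho\Big(1+\frac{\lambda\rho}4\Big),\qquad
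 x'=2X^2-1-s^2.
\end{equation}

The two components of $\{\lambda>1\}$ are the \emph{central tongues} of \cite{BleLyuRoe:17}. Their tips are the points of indeterminacy. They are unions of leaves:

\begin{lemma}\label{lem:tongue}
It holds $\lambda(P)\le1$ if, and only if, $\Theta(P)\in A$.
\end{lemma}

\begin{proof}
The set $\{\lambda=1\}=\{t^2=-\cos2\phi\}$ consists of four graphs over $[0,1)$, which start at the odd multiples of $\pi/4$. On them $X=0$, so $\phi'=\pi$ and $4\Theta=\pi$. By connectedness, each graph is a leaf. The lemma follows since every $g_t$ preserves orientation and fixes the multiples of $\pi/2$.
\end{proof}

Note also that $\cos\phi$ and $\cos\Theta$ have the same sign at every point.

\begin{lemma}[Central derivative]\label{lem:derivative}
At a point with $t>0$ and $x\ne0$, along the leaf through it, we have $d\log\rho=\Lambda\,d\log\rho'$, where
\[
 \Lambda=\frac{1+t'}4\big(2-t'+\lambda(t'+\eta)\big)
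 \quad\text{for some }\eta\text{ with }\lvert\eta\rvert\le\frac{t'}{\sqrt{1+t'}}.
\]
\end{lemma}

\begin{proof}
Evaluate all differentials on a nonzero vector tangent to the leaf. Write $v=\sqrt{1+s^2}\,e^{i\psi}$, so that $\phi'=2\psi$. We have $dt'=-2s(t')^2ds$ and $1-(t')^2=s^2t'(1+t')$. Hence (F2), applied to the image leaf, gives
\begin{equation}\label{eq:dpsi}
 \lvert d\psi\rvert\le\frac{(t')^{3/2}}{\sqrt{1+t'}}\,\lvert ds\rvert.
\end{equation}
If $ds=0$, then $dv=0$, and so $du=dv+ds=0$, which is excluded. Since $dX=Xst'\,ds-y\,d\psi$ and $\lvert y\rvert\le(t')^{-1/2}$, we can write $dX=(Xst'+\eta)\,ds$ with $\eta$ as in the statement. By \eqref{eq:basic}, $\lambda Xst'=(1-\lambda)(1-t')$. From $\rho=2sx$ and $x=X+s$ we now get
\[
 d\log\rho=\big(1+\lambda+\lambda Xst'+\lambda\eta\big)\frac{ds}s
 =\big(2-t'+\lambda(t'+\eta)\big)\frac{ds}s.
\]
Finally, \eqref{eq:step} gives $d\log\rho'=\frac4{1+t'}\frac{ds}s$.
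\end{proof}

From now on we fix $\lambda_0\eqdef1.001$.

\begin{corollary}\label{cor:derivative}
In the situation of Lemma~\ref{lem:derivative}:
\begin{enumerate}
\item $\Lambda>1/2$. In particular, $\cR\colon\gamma_\theta\to\gamma_{4\theta}$ is strictly increasing in $t$ for $\theta\ne\pm\pi/2$.
\item If $t'\le3/5$ and $\lambda\le\lambda_0$, then $\Lambda<0.993$.
\item If $t'\ge1/2$, then $d\rho'/d\rho<44$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $t'+\eta>0$ and $2\le(1+t')(2-t')\le9/4$. This gives (1). It also gives (2), because
\[
 \Lambda\le\frac9{16}+\frac{\lambda_0}4\cdot\frac35\Big(\frac85+\sqrt{\frac85}\Big)<0.993.
\]
For (3), note that $\rho'/\rho=\lambda(1+t')/(2t')$. Thus
\[
 \frac{d\rho'}{d\rho}=\frac{\rho'}{\rho\Lambda}\le\frac2{t'(t'+\eta)}\le\frac8{1-\sqrt{2/3}}<44.\qedhere
\]
\end{proof}

Note that the bound in item (3) does not depend on $\lambda$. It holds arbitrarily close to the points of indeterminacy, where $\rho'/\rho$ is unbounded.

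\begin{remark}[Proof of (F2)]\label{rem:cone}
Property (F2) is equivalent to $\lvert du\rvert\le\lvert d\sqrt\rho\,\rvert$. Assume that it holds on $\gamma_{4\theta}$ and that $\theta\ne\pm\pi/2$. Then \eqref{eq:dpsi} yields $\lvert dv\rvert\le\lvert ds\rvert$ along $\gamma_\theta$. Since $dX=dx-ds$, we get
\[
 dx^2+dy^2\le2\,dx\,ds\le\frac{(x\,ds+s\,dx)^2}{2sx}=(d\sqrt\rho\,)^2.
\]
Property (F2) is obvious for vertical segments. By induction, it holds whenever $4^n\theta=0$ for some $n$. These angles are dense, and the integrated form of the inequality passes to limits.
\end{remark}

\section{Hairs and their endpoints}\label{sec:hairs}

Corollary~\ref{cor:derivative} gives expansion for $t\le3/5$ outside the tongues. We now see that orbits which stay outside the tongues, or almost so, are trapped once they reach $t\ge3/5$, that is, $\rho\le16/9$.

\begin{lemma}\label{lem:twosteps}
If $\rho\le16/9$ and $\lambda\le\lambda_0$, then $\rho'\le\frac32\rho$ and $\min\{\rho',\rho''\}\le0.96\,\rho$.
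\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:step}, we have $s^2\le0.89$, $\rho'\le2.573$, and $\rho'\le1.447\,\rho$. If $\lambda\le5/7$, then $\rho'/\rho\le\frac57\big(1+\frac{20}{63}\big)<0.96$.

If $\lambda>5/7$, then $\lvert X\rvert\le\frac25s$, and hence $-x'\ge1+0.68\,s^2$. For $s^2\le0.89$,
\[
 (1+0.68\,s^2)^2-s^2(s^2+2)=1-0.64\,s^2-0.5376\,s^4>0.
\]
Thus $(x')^2>\rho'$, that is, $\lambda'<1/2$. Applying \eqref{eq:step} again, we get $\rho''/\rho'\le\frac12(1+2.573/8)<0.661$. Since $1.447\cdot0.661<0.96$, the lemma follows.
\end{proof}

For $\delta\in(0,1]$, the set $\{\rho\ge\delta,\ \lambda\ge\lambda_0\}\subset\cC$ is compact. By Lemma~\ref{lem:tongue}, its image under $\Theta$ does not meet $A$. Let $U_\delta$ be the complement of this image, and let $U\eqdef U_1$. Then $U_\delta$ is an open neighborhood of $A$ which does not contain $\pm\pi/2$, and
\begin{equation}\label{eq:U}
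 \Theta(P)\in U_\delta\ \text{ and }\ \rho(P)\ge\delta
 \quad\Longrightarrow\quad\lambda(P)<\lambda_0.
\end{equation}

\begin{lemma}[Trapping]\label{lem:trap}
Assume that $\theta_n\in U_\delta$ for every $n\ge0$, and let $P\in\gamma_\theta$ satisfy $\rho(P)\le16/9$. Then $\rho(P_n)\le16/9$ for infinitely many $n$, and $\limsup_n\rho(P_n)\le\frac94\delta$. In particular, $t^-(\theta)\le3/5$.
\end{lemma}

\begin{proof}
If $\delta\le\rho(P_n)\le16/9$, then by \eqref{eq:U} we can apply Lemma~\ref{lem:twosteps} to $P_n$. If $\rho(P_n)<\delta$, we apply it to the point of depth $\delta$ on the same leaf. By monotonicity, this gives $\rho(P_{n+1})\le\frac32\delta<16/9$.

Inductively, we obtain times $0=n_0<n_1<\ldots$ with $n_{i+1}-n_i\le2$ such that
\[
 \rho(P_{n_{i+1}})\le\max\big\{0.96\,\rho(P_{n_i}),\tfrac32\delta\big\}.
\]
If $n_{i+1}=n_i+2$, then moreover $\rho(P_{n_i+1})\le\frac32\rho(P_{n_i})$. This implies the assertions.
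\end{proof}

The next lemma says that an orbit converging to the top can enter the tongues only along leaves which approach their boundary.

\begin{lemma}\label{lem:necessary}
If $\gamma_\theta$ meets $W^s(\cT)$, then $\dist(\theta_n,A)\to0$.
\end{lemma}

\begin{proof}
Let $P\in\gamma_\theta\cap W^s(\cT)$. We may assume that $\theta_n\notin A$ for infinitely many $n$, and we let $n\to\infty$ along these times. At $P_n$ we have $1<\lambda<\infty$, so $\lvert X\rvert<s$. Moreover, $s\to0$ because $t(P_{n+1})\to1$. By \eqref{eq:step}, $P_{n+1}\to(\pi,1)$. By continuity, $P_{n+j}\to(0,1)$ for each fixed $j\ge2$.

Given $J\ge2$, for large $n$ Lemma~\ref{lem:tongue} therefore yields
\[
 \dist(\theta_{n+1},\pi)\le\frac\pi4,\qquad
 \dist(\theta_{n+j},0)\le\frac\pi4\quad\text{for }2\le j\le J.
\]
An angle within $\pi/4$ of $0$ or of $\pi$ is four times closer to that point than its quadruple is to $0$. Hence $\dist(\theta_{n+1},\pi)\le4^{-J}\pi$. Thus $4\theta_n\to\pi$, which means that $\theta_n$ approaches $\partial A$.
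\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:criterion}]
Item (2) follows from Lemma~\ref{lem:necessary}. To prove item (1), assume that $\dist(\theta_n,A)\to0$, and fix $N$ such that $\theta_n\in U$ for every $n\ge N$.

\begin{claim*}
If $P\in\gamma_\theta$ and $\rho(P_n)\le16/9$ for some $n\ge N$, then $P\in W^s(\cT)$.
\end{claim*}

Indeed, by Lemma~\ref{lem:trap} with $\delta=1$, the inequality holds for arbitrarily large $n$. Given any $\delta$, we can thus apply that lemma at a time after which the angles stay in $U_\delta$. Hence $\limsup_n\rho(P_n)=0$, proving the claim.

By the claim, $\gamma_\theta\cap W^s(\cT)$ is the set of points of $\gamma_\theta$ such that $\rho(P_n)<16/9$ for some $n\ge N$. It is therefore open in $\gamma_\theta$. So the point at height $t^-(\theta)$ belongs to neither basin.

Suppose now that $P,Q\in\gamma_\theta$ both belong to neither basin. For $n\ge N$, the arc of $\gamma_{\theta_n}$ between $P_n$ and $Q_n$ lies in $\{t_c\le t<3/5\}$. By \eqref{eq:U}, on this arc we have $\lambda<\lambda_0$. Hence Corollary~\ref{cor:derivative}(2) shows that the numbers
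\[
 \ell_n\eqdef\lvert\log\rho(P_n)-\log\rho(Q_n)\rvert
\]
satisfy $\ell_n\le0.993\,\ell_{n+1}$ for $n\ge N$. Since they are bounded, $\ell_N=0$. As the leaf is not cold, no $\theta_n$ equals $\pm\pi/2$, and so $\cR^N$ is injective on $\gamma_\theta$. Thus $P=Q$. Consequently, all points above height $t^-(\theta)$ are in $W^s(\cT)$.
\end{proof}

\section{Spines}\label{sec:spines}

Combining Lemma~\ref{lem:trap} and Theorem~\ref{the:criterion}, we get a source of spines.

\begin{corollary}\label{cor:source}
Assume that $\theta_n\in U$ for every $n\ge0$. Then $\theta\in H$ if $\dist(\theta_n,A)\to0$, and $\theta\in S$ otherwise.
\end{corollary}

To apply it, write $\theta/2\pi=\sum_{j\ge1}d_j4^{-j}$ with $d_j\in\{0,1,2,3\}$. Call a pair of digits $de$ \emph{regular} if $d$ is even and $e\in\{0,1\}$, or if $d$ is odd and $e\in\{2,3\}$. Call a word \emph{regular} if all its consecutive pairs are. The set $A$ consists of the angles having an expansion which starts with a regular pair.

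For $m\ge1$ consider the word
\[
 w_\ast\eqdef2\,0^m\,1\,2\,0.
\]
In the word $0w_\ast$, only the first pair is not regular. The angles with an expansion starting with $0\,2\,0^m1$ form a compact arc $V$. This arc is disjoint from $A$ and tends to $\pi/4$ as $m\to\infty$. We fix $m$ so large that $V\subset U$.

\begin{proposition}\label{pro:dimension}
It holds $\frac12=\dim_{\rm H}H<\dim_{\rm H}S<1$.
\end{proposition}

\begin{proof}
For $\varepsilon\ge0$, let $K_\varepsilon\eqdef\{\theta\colon\dist(\theta_n,A)\le\varepsilon\text{ for all }n\ge0\}$. Up to a countable set, $K_0$ consists of the angles with a regular expansion. Each digit has two regular successors, so $\dim_{\rm H}K_0=1/2$. By Corollary~\ref{cor:source}, $K_0\subset H$.

Conversely, for every $\varepsilon>0$ the set $H$ is contained in the union of the iterated preimages of $K_\varepsilon$. The dimension of a closed set invariant under $\theta\mapsto4\theta$ is its topological entropy divided by $\log4$, see \cite{Fur:67}. Moreover, entropy is continuous along decreasing sequences of subshifts. Hence $\dim_{\rm H}K_\varepsilon\to1/2$ as $\varepsilon\to0$, and $\dim_{\rm H}H=1/2$.

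To bound $\dim_{\rm H}S$ from below, consider the words $w$ which end with $0$, contain no other $0$, and are such that $0w$ is regular. These are the first return loops at $0$ of an irreducible Markov chain with two equally likely successors at each state. Hence $\sum_w2^{-\lvert w\rvert}=1$. They form a prefix-free family, and none of them starts with $2$. So we can choose a finite prefix-free family $\mathcal W$, consisting of $w_\ast$ and some of these loops, such that $\sum_{w\in\mathcal W}2^{-\lvert w\rvert}>1$.

The angles with expansions $0w_1w_2\ldots$, $w_i\in\mathcal W$, form a scaled copy of a self-similar set with the open set condition. Its dimension $d$ solves $\sum_{w\in\mathcal W}4^{-d\lvert w\rvert}=1$, see \cite{Hut:81}. Thus $d>1/2$. The orbits of these angles stay in $A\cup V\subset U$. Those which use $w_\ast$ finitely many times form a set of dimension at most $1/2$. The others visit $V$ infinitely often, and belong to $S$ by Corollary~\ref{cor:source}. Hence $\dim_{\rm H}S\ge d$.

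Finally, let $\theta$ be close to $\pi/2$ and different from it. At the points of $\gamma_\theta$ with $t>0$ we have $\lvert X\rvert<s$, so
\[
 \cos^2(\phi'/2)=X^2t'<s^2t'=1-t',\quad\text{that is,}\quad t'<\sin^2(\phi'/2).
\]
As $4\theta$ is close to $0$, the point of $\gamma_{4\theta}$ at height $t_c/2$ violates this inequality. The set $\cR(\gamma_\theta)$ is connected and meets the bottom, so it lies below this point. Hence the leaves over some open arc around $\pi/2$ are cold. The orbit of an angle in $S$ avoids this arc, which implies $\dim_{\rm H}S<1$.
\end{proof}

We next approximate a hair by leaves with a prescribed future.

\begin{lemma}[Splicing]\label{lem:splice}
Let $\theta\in H$. Let $\vartheta$ be an angle whose orbit stays in $U$ and which has an expansion starting with $0$. Then there are angles $\theta^{(i)}\to\theta$ whose orbits contain $\vartheta$ and such that $t^-(\theta^{(i)})\to t^-(\theta)$.
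\end{lemma}

\begin{proof}
Take $\varepsilon>0$ such that $U$ contains the $2\varepsilon$-neighborhood of $A$. Take $N$ such that $\dist(\theta_n,A)<\varepsilon$ for $n\ge N$, and $M$ such that $2\pi4^{-M}<\varepsilon$.

Any expansion of $\theta$ contains regular blocks of length $M$ arbitrarily far to the right. This is clear if it has only finitely many non-regular pairs. If the expansion of $\theta_n$ starts with a non-regular pair and $n$ is large, then $\theta_n$ is close to $\partial A$. Then $\theta_{n+2}$ is close to $0$, so its expansion starts with a long run of $0$'s or of $3$'s.

Cut the expansion of $\theta$ at the end of such a block. If the last digit is odd, append the digit $2$. Then append the expansion of $\vartheta$. Choosing blocks further and further to the right, we obtain angles $\theta^{(i)}\to\theta$.

We have $4^n\theta^{(i)}\in U$ for every $n\ge N$. Indeed, before the block is reached this angle is $\varepsilon$-close to $\theta_n$. Afterwards it belongs to $A$ or to the orbit of $\vartheta$.

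Let $t\in(t^-(\theta),1)$. The point $P\in\gamma_\theta$ at height $t$ satisfies $\rho(P_n)<16/9$ for some $n\ge N$. For large $i$, the same holds for the point of $\gamma_{\theta^{(i)}}$ at height $t$. By Lemma~\ref{lem:trap}, this point is not in $W^s(\cB)$. Hence $\limsup_it^-(\theta^{(i)})\le t^-(\theta)$. Since $W^s(\cB)$ is open, also $\liminf_it^-(\theta^{(i)})\ge t^-(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:spines}]
Item (1) is proved in Appendix~\ref{app:periodic}, and item (2) is Proposition~\ref{pro:dimension}.

For item (3), take an open arc $V'\supset V$ whose closure is disjoint from $A$, and let
\[
 \cG\eqdef\{P\in\cC\setminus W^s(\cB)\colon4^n\Theta(P)\in V'\text{ for infinitely many }n\}.
\]
This is a $G_\delta$ set, and by Theorem~\ref{the:criterion} it is contained in the union of the spines. Apply Lemma~\ref{lem:splice} to the angle $\vartheta$ with expansion $0w_\ast w_\ast\ldots$. It shows that $\overline\cG$ contains every hair together with its endpoint. Hence the points of $\cC\setminus W^s(\cB)$ which are not on spines lie in $\overline\cG\setminus\cG$. This is an $F_\sigma$ set with empty interior in $\cC\setminus W^s(\cB)$, so it is meager there.
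\end{proof}

\section{The measure of maximal entropy}\label{sec:mme}

Let $Y\eqdef\{(u,w)\in\bC^2\colon u+w\ne0\}$. Given $(u,w)\in\bC^2$, choose square roots
\[
 p^2=u,\qquad q^2=w,\qquad\sigma^2=pq-1,
\]
and let $(u_1,w_1)\eqdef(p+\sigma,q+\sigma)$. Expanding, one finds
\begin{equation}\label{eq:inverse}
 u_1^2+1=p(u_1+w_1),\quad w_1^2+1=q(u_1+w_1),\quad u_1w_1-1=\sigma(u_1+w_1).
\end{equation}
Thus $R(u_1,w_1)=(u,w)$ whenever $(u_1,w_1)\in Y$. Every preimage in $Y$ is obtained in this way, by solving \eqref{eq:inverse} for $p$, $q$, and $\sigma$.

Hence $R|_Y$ has finite fibers and is an open map. From $R^\ast\nu=8\nu$ we get $\nu(R(O))\le8\nu(O)$ for every open set $O\subset Y$. Consequently,
\begin{equation}\label{eq:backward}
 Z\in Y\ \text{ and }\ R(Z)\in\supp\nu\quad\Longrightarrow\quad Z\in\supp\nu.
\end{equation}

Let $\Pi$ be the open right half-plane, and consider the open set
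\[
 D\eqdef\{(u,w)\in\Pi^2\colon uw-1\notin(-\infty,0]\}\subset Y.
\]

\begin{lemma}\label{lem:branch}
There is a holomorphic map $h\colon D\to D$ such that $R\circ h={\rm id}$ and $h^n(Z)\to b_c$ for every $Z\in D$.
\end{lemma}

\begin{proof}
For $(u,w)\in D$, take $p,q\in\Pi$. Then $pq\notin(-\infty,0]$, and $pq\notin(0,1]$ because $uw\notin(0,1]$. So we can take $\sigma\in\Pi$, and $h(u,w)\eqdef(u_1,w_1)\in\Pi^2$ is holomorphic. By \eqref{eq:inverse}, $u_1w_1-1$ is a product of two elements of $\Pi$. Hence $h(D)\subset D$.

The point $b_c=(u_c,u_c)$, where $u_c\eqdef1/t_c>1$, lies in $D$. It is fixed by $R$, so its roots in $\Pi$ are $p=q=(u_c^2+1)/(2u_c)$ and $\sigma=(u_c^2-1)/(2u_c)$. Thus $h(b_c)=b_c$. By \eqref{eq:defR}, the multipliers of $R$ at $b_c$ are
\[
 \frac4{1+t_c^2}\quad\text{and}\quad\frac{2(1-t_c^2)}{1+t_c^2}.
\]
Both exceed $1$, and so $h^n\to b_c$ in a neighborhood of $b_c$.

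In the coordinates $a=\log u+\log w$ and $b=\log u-\log w$, the set $D$ is given by $\lvert{\rm Im}\,a\rvert+\lvert{\rm Im}\,b\rvert<\pi$ and $a\notin(-\infty,0]$. Hence it is connected. The maps $h^n$ take values in $\Pi^2$, which is biholomorphic to the bidisc. By Montel's theorem and the identity principle, they converge to $b_c$ on all of $D$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is an algebraic curve $E$ such that every point of $\bC^2\setminus E$ is of the form $R^2(Z)$, with $Z\in D$ and $R(Z)\in Y$.
\end{lemma}

\begin{proof}
Let $E$ be the image under $(p,q)\mapsto(p^2,q^2)$ of the curve
\[
 \big((p-q)^2+4\big)(pq-1-p^2)(pq-1-q^2)(pq-1)=0.
\]
Given $(u,w)\notin E$, choose $p,q,\sigma$ with nonnegative real parts. The four factors above do not vanish. Together with \eqref{eq:inverse}, this gives
\[
 u_1+w_1\ne0,\qquad u_1\ne0,\qquad w_1\ne0,\qquad u_1w_1\ne1.
\]
Moreover, $u_1$ and $w_1$ have nonnegative real parts.

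Repeat the construction starting from $(u_1,w_1)$. Now we can take $p,q\in\Pi$, and $\sigma\ne0$ with nonnegative real part. The resulting point $Z=(u_2,w_2)$ is in $\Pi^2$. The number $u_2w_2-1=\sigma(u_2+w_2)$ is nonzero and has argument in $(-\pi,\pi)$. Hence $Z\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:support}]
Since $\nu$ gives no mass to algebraic curves, $\supp\nu$ meets $\bC^2\setminus E$. By Lemma~\ref{lem:cover} and \eqref{eq:backward}, it contains a point $Z\in D$. Again by \eqref{eq:backward}, it contains every $h^n(Z)$. By Lemma~\ref{lem:branch}, it contains $b_c$.

The point $b_c$ is repelling for $R|_L$, so its iterated preimages in $L$ are dense in the Julia set of $R|_L$. They lie in $Y$, because $u=0$ is mapped to the fixed point $u=\infty$. By \eqref{eq:backward}, this Julia set is contained in $\supp\nu$.

Finally, let $\theta\in H$ and apply Lemma~\ref{lem:splice} with $\vartheta=0$. For large $i$ we have $t^-(\theta^{(i)})<1$. Let $P^{(i)}$ be the point of $\gamma_{\theta^{(i)}}$ at this height. These points converge to the endpoint of the hair of $\gamma_\theta$.

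Some iterate of $\cR$ maps $\gamma_{\theta^{(i)}}$ into $\gamma_0$. The image of $P^{(i)}$ is not in $W^s(\cB)$, but it is a limit of points of $\gamma_0\cap W^s(\cB)$. So it equals $(0,t_c)$. Along this orbit $t\cos\phi\ne0$, and hence \eqref{eq:backward} gives $\iota(P^{(i)})\in\supp\nu$. As the support is closed, the theorem follows.
\end{proof}

\appendix
\section{Periodic spines. Proof of Theorem~\ref{the:spines}(1)}\label{app:periodic}

We keep the notation of Section~\ref{sec:derivative}.

\begin{lemma}\label{lem:narrow}
If $t>0$ and $\dist(\Theta(P),\pi\bZ)\le\pi/8$, then $\lvert y\rvert<\lvert x\rvert$ and $\rho\ge2s^2+\sqrt2\,s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tongue}, $X\ge0$. Since $\cos4\Theta(P)\ge0$, we have $x'=X^2-y^2\ge0$. As $X^2+y^2\ge1$, it follows that $X\ge\max\{\lvert y\rvert,1/\sqrt2\}$. Now use $x=X+s$ and $\rho=2sx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:spines}(1)]
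Write $\vartheta_k=\pi/4+\varepsilon$, where $\varepsilon=\pi/(4^{k+1}-4)$. Then $4\vartheta_k=\pi+4\varepsilon$, and $4^j\vartheta_k=4^j\varepsilon$ modulo $2\pi$ for $j\ge2$. Since $4^k\varepsilon=\vartheta_k$, the angle $\vartheta_k$ is periodic. It is not in $A$. For $1\le j<k$, the angle $4^j\vartheta_k$ is within $\vartheta_k/4<\pi/8$ of $\pi\bZ$. So the period is $k$, and Lemma~\ref{lem:narrow} applies on these $k-1$ leaves.

Let $I\eqdef\gamma_{\vartheta_k}\cap\{\rho\le1/4\}$, which is the arc where $t\ge2/\sqrt5$. Take $P\in I$ and write $\rho_j\eqdef\rho(P_j)$. By Lemma~\ref{lem:narrow}, $\dist(\phi(P_1),\pi)<\pi/4$. Hence at $P$ we have
\[
 s^2-\rho\le(s-x)^2=X^2=(1+s^2)\cos^2(\phi'/2)<0.147\,(1+s^2).
\]
This gives $s^2<0.466$, and so $\rho_1<1.15$. On the following leaves, Lemma~\ref{lem:narrow} and \eqref{eq:step} give the implications
\[\begin{split}
 \rho<1.15&\ \Longrightarrow\ s<0.484\ \Longrightarrow\ \rho'<0.53,\\
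 \rho<0.53&\ \Longrightarrow\ s<0.272\ \Longrightarrow\ \rho'<0.16.
\end{split}\]
Therefore $\rho_2<0.53$, and $\rho_j<0.16$ for $3\le j\le k$. Thus $\cR^k(I)\subset I$, and $I$ does not meet $W^s(\cB)$. By Theorem~\ref{the:criterion}(2), $I$ is contained in a spine.

It remains to find the saddle. Since $t(P_1)>1/2$, Corollary~\ref{cor:derivative}(3) gives $d\rho_1/d\rho_0<44$ on $I$. For $1\le j<k$, at $P_j$ we have $s\le\rho_j/\sqrt2$. By Corollary~\ref{cor:derivative}(1) and \eqref{eq:step},
\[
 \frac{d\rho_{j+1}}{d\rho_j}<\frac{2\rho_{j+1}}{\rho_j}\le2\rho_j\Big(1+\frac{\rho_j^2}4\Big).
\]
The last expression is less than $3.1$ for $j=1$, less than $1.2$ for $j=2$, and less than $1/3$ for $j\ge3$. Hence, in the coordinate $\rho$, the derivative of $\cR^k|_I$ is positive and less than $164\cdot3^{3-k}$. For $k\ge8$, this map therefore extends to a contraction of $[0,1/4]$.

The fixed point of this contraction is not $0$. Otherwise, by strict monotonicity, each of the $k$ intermediate maps would extend so as to fix $0$. Then $I$ would be contained in $W^s(\cT)$, which is impossible for a spine. So $I$ contains a periodic point which attracts all of $I$ under $\cR^k$, and whose central multiplier is in $(0,1)$. By (F3), its other multiplier has modulus greater than $1$.
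\end{proof}

\end{document}
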